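# Sewing commutes with propagation: a proof by Cauchy estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gui proved that if the sewing of a conformal block converges, then the sewing of its $n$-fold propagation converges and equals the propagation of the sewing. We give a short proof based on Cauchy's inequality and Montel's theorem. It uses no direct images, base change or nodal curves. It also does not assume that a convergent sewing is a conformal block: this follows from the same estimate. Absolute convergence at a single value of the sewing parameters suffices.

## 1. Introduction

### Previous results

Propagation of conformal blocks on one Riemann surface goes back to Tsuchiya–Ueno–Yamada [TUY]. For general vertex operator algebras it is due to Zhu [Z1] and Frenkel–Ben-Zvi [FB, Thm. 10.3.1]. Algebraic families are treated in [C, DGT1]. In genus one, Zhu [Z2] deduced the convergence of $n$-point functions from that of one-point functions by a recursion formula.

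Gui proved in every genus that sewing commutes with propagation [G2, Thm. 9.1 and Rem. 9.2]. His proof rests on propagation in holomorphic families [G2, Thm. 7.1] and has three substantial inputs.

1. The strong residue theorem for families [G2, Thm. A.1], proved with higher direct images, semicontinuity and Grauert's base change theorem.
2. The theorem that a convergent sewing is a conformal block [G1, Thm. 11.3]. It passes through formal conformal blocks on a family of nodal curves, as in [DGT2].
3. The theorem that analytic continuation preserves conformal blocks [G1, Prop. 6.4].

The monograph [G4] treats propagation by the same route, and [GZ] extends that route to partial conformal blocks. I know of no earlier proof of the commutation theorem that avoids these inputs.

### What is new

We prove the commutation theorem without any of the three inputs. The proof covers families, any number of sewn pairs and any number of new points. As in [G2], no rationality or $C_2$-cofiniteness is assumed.

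Gui first constructs the propagated block on the sewn family and then identifies its expansion. We estimate the series directly on the unsewn surface. Near two points to be sewn, its terms are the rows and columns of one double series. Cauchy's inequality therefore bounds the partial sums of norms on a larger region by those on a smaller one. Montel's theorem gives a reverse bound with an arbitrarily small constant, up to finitely many Taylor coefficients at the marked points. The hypothesis controls exactly these coefficients.

The hypothesis is also weaker than Gui's. For a single surface we need only absolute convergence at the given sewing parameter. Whether plain absolute convergence is enough for the sewing theorem is raised as a question in [G3, §1.2.2].

The main argument is in §§3–4. So that no work is left to a citation, §5 proves propagation itself, including the version for families. Apart from textbook complex analysis, we use only the standard vertex algebra facts in §2, and Serre duality and Riemann–Roch on a single compact Riemann surface.

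## 2. Definitions and statements

### Modules

We follow the conventions of [G2]. Let $V=\bigoplus_{n\ge0}V(n)$ be a vertex operator algebra with $\dim V(n)<\infty$, and put $V^{\le k}=\bigoplus_{n\le k}V(n)$.

A *module* is a weak module $M=\bigoplus_{a\in\mathbb N}M(a)$ with finite-dimensional pieces, on which the mode $u_n$ has degree $\operatorname{wt}u-n-1$. In terms of the grading operator $\widetilde L_0$,

$$Y(z^{L_0}u,z)=z^{\widetilde L_0}Y(u,1)z^{-\widetilde L_0}.\tag{1}$$

By definition [FHL], the contragredient module $M'=\bigoplus M(a)^*$ satisfies

$$\langle Y(u,1)m',m\rangle=\langle m',Y(\gamma u,1)m\rangle,\qquad \gamma=e^{L_1}(-1)^{L_0}.\tag{2}$$

For $u,v\in V^{\le k}$ we have $u_nv=0$ when $n\ge2k$. The Jacobi identity therefore gives, for each $m\in M$, a series $\Phi\in M[[z,t]][z^{-1},t^{-1}]$ with

$$
\begin{gathered}
(z-t)^{2k}Y(u,z)Y(v,t)m=\Phi(z,t)=(z-t)^{2k}Y(v,t)Y(u,z)m,\\
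s^{2k}Y(Y(u,s)v,t)m=\Phi(t+s,t).
\end{gathered}\tag{3}
$$

The last expression is expanded in nonnegative powers of $s$.

### Conformal blocks

Every Riemann surface carries a holomorphic vector bundle $\mathscr V^{\le k}$ with fibre $V^{\le k}$, trivialized by each local coordinate. Suppose two coordinates near $y$ are related by

$$\eta-\eta(y)=\alpha(\mu-\mu(y)),\qquad \alpha(t)=\lambda_0\exp\Big(\sum_{n>0}\lambda_nt^{n+1}\partial_t\Big)t.$$

Then the transition at $y$ from the $\mu$-trivialization to the $\eta$-trivialization is

$$\lambda_0^{L_0}\exp\Big(\sum_{n>0}\lambda_nL_n\Big).\tag{4}$$

The same definition, with coordinates along the fibres, applies to families. Put $\mathscr V=\bigcup_k\mathscr V^{\le k}$.

Formula (4), with $\widetilde L_0$ in place of $L_0$, also identifies the copies of a module attached to $y$ by different coordinates centred at $y$. In particular, the module $V$ attached to $y$ is the fibre of $\mathscr V$ at $y$.

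Let $\omega$ be the cotangent bundle. A meromorphic germ $\sigma=\sum_a u^a h_a(z)\,dz$ of $\mathscr V^{\le k}\otimes\omega$ at $y$ acts on the attached module by

$$\sum_a\operatorname{Res}_{z=0}Y(u^a,z)h_a(z)\,dz.$$

This action is independent of the coordinate, by Huang's change of variable formula [H], [FB, Thm. 6.5.4].

A *pointed surface* is a compact Riemann surface $C$, possibly disconnected, with a set $S=\{x_1,\dots,x_N\}$ of marked points meeting every component. Attach a local coordinate and a module $W_i$ to each $x_i$. Put $W=\bigotimes W_i$, and let $Y_i$ act on the $i$-th factor.

A *block* is a linear functional $\phi$ on $W$ such that $\phi(\sigma w)=0$ for all $w$, all $k$, and all meromorphic sections $\sigma$ of $\mathscr V^{\le k}\otimes\omega$ with poles in $S$. Here $\sigma$ acts by the sum of the actions of its germs at the $x_i$.

A *family* is a proper holomorphic submersion $\pi:\mathcal C\to B$ with disjoint holomorphic sections $x_i$, whose fibres are pointed surfaces. We again write $S$ for the union of the sections. All our assertions are local on $B$, so we fix holomorphically varying coordinates at the sections. A *block on the family* consists of a block $\phi_\tau$ on each fibre, with $\tau\mapsto\phi_\tau(w)$ holomorphic for every $w$.

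**Theorem 1 (propagation).** *Let $\phi$ be a block on a family.*

*(a) For each $w$ and $k$, each fibre carries a unique meromorphic section $f_w$ of $(\mathscr V^{\le k})^\vee$, holomorphic off $S$, whose Laurent expansion at every $x_i$ is*

$$u\longmapsto\phi(Y_i(u,z)w).$$

*These sections are compatible as $k$ varies and independent of the coordinates.*

*(b) For $y\notin S$, the functional $\wr\phi_y(v\otimes w)=\langle f_w(y),v\rangle$ is a block on the fibre through $y$, with $y$ as an extra marked point carrying $V$.*

*(c) The section $f_w$ is jointly holomorphic on $\mathcal C\setminus S$.*

This is the statement of [G2, Thm. 7.1]. It says that $\wr\phi$ is a block on the pullback of the family to $\mathcal C\setminus S$, with the diagonal as an extra section. Iteration defines $\wr^n\phi$.

### Sewing

Suppose the family has further marked sections $x_j',x_j''$ for $1\le j\le R$, carrying modules $M_j,M_j'$. Their coordinates $\xi_j,\varpi_j$ identify neighbourhoods with

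$$D_j'=\{|\xi_j|<r_j\}\times B,\qquad D_j''=\{|\varpi_j|<\rho_j\}\times B.$$

These discs are disjoint from each other and from $S$, which still denotes the union of $x_1,\dots,x_N$. As in [G2, §9], we assume that $S$ meets every component of every fibre.

Let $0<|q_j|<r_j\rho_j$. Remove the discs $|\xi_j|\le|q_j|/\rho_j$ and $|\varpi_j|\le|q_j|/r_j$, and glue the remaining annuli by $\xi_j\varpi_j=q_j$. This gives the *sewn family* $\mathcal C^q\to B$, marked by $S$.

Write $P_a$ for the projection of $M_j$ onto $M_j(a)$, viewed also as an element of $M_j(a)\otimes M_j(a)^*$. For $m\in\mathbb N^R$ put $P_m=\bigotimes_jP_{m_j}$ and $q^m=\prod_jq_j^{m_j}$. The *sewing* of a block $\phi$ on $\mathcal C$ is the series

$$\mathcal S_q\phi(w)=\sum_{m\in\mathbb N^R}\phi(w\otimes P_m)\,q^m.$$

As in [G2], a series converges *a.l.u.* if the sum of the absolute values of its terms is bounded on compact sets. If the terms are holomorphic, so is the sum, by Montel's theorem.

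Put

$$K=\mathcal C\setminus\bigcup_j(D_j'\cup D_j''),\qquad \Omega=(\operatorname{int}K)\setminus S.$$

Then $\Omega$ is an open subset of both $\mathcal C$ and $\mathcal C^q$. Let $\Omega_n$ be the manifold of $n$-tuples of distinct points of $\Omega$ lying in a common fibre.

**Theorem 2 (main theorem).** *Fix $q$, and suppose that $\mathcal S_q\phi(w)$ converges a.l.u. on $B$ for every $w\in W$. Then $\mathcal S_q\phi$ is a block on $\mathcal C^q$. For all $n\ge1$, all $w\in W$ and all local holomorphic sections $v_1,\dots,v_n$ of $\mathscr V$,*

$$\sum_m \wr^n\phi(v_1\otimes\cdots\otimes v_n\otimes w\otimes P_m)\,q^m=\wr^n\mathcal S_q\phi(v_1\otimes\cdots\otimes v_n\otimes w).\tag{5}$$

*The series converges a.l.u. on the part of $\Omega_n$ where the $v_i$ are defined.*

This contains Gui's theorem. His hypothesis is a.l.u. convergence on $\{0<|q_j|<r_j\rho_j\}\times B$, so Theorem 2 applies at every $q$. The absolute values of the terms in (5) increase with each $|q_j|$. Hence the series converges a.l.u. jointly in $q$ and the $n$ points. The right side is therefore jointly holomorphic, and the left side is its Laurent expansion in $q$. This is [G2, Thm. 9.1] when $B$ is a point, and [G2, Rem. 9.2] in general.

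## 3. A compactness lemma

The following is a holomorphic form of Ehrling's classical inequality, with the usual compactness proof.

Let $\pi:X\to B$ be a holomorphic submersion with one-dimensional fibres $X_\tau$, not necessarily compact. Suppose that holomorphic sections $x_1,\dots,x_N$ meet every component of every fibre. Let $F$ be a Hermitian holomorphic vector bundle on $X$. Fix a fibre coordinate and a holomorphic frame of $F$ near each section.

For a holomorphic section $f$ of $F$ on one fibre $X_\tau$, put $\|f\|_A=\sup_{A\cap X_\tau}|f|$. Let $J_l(f)$ be the sum of the norms of its Taylor coefficients of order at most $l$ at the points $x_i(\tau)$.

**Lemma 3.** *For every compact $A\subset X$ and every $\varepsilon>0$ there is an $l$ such that, for all $\tau\in\pi(A)$ and all holomorphic sections $f$ on $X_\tau$,*

$$\|f\|_A\le\varepsilon\|f\|_X+l\,J_l(f).$$

*Proof.* Otherwise, for each $l$ there are a section $f_l$ on a fibre $X_{\tau_l}$ and a point $y_l\in A\cap X_{\tau_l}$ with

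$$\|f_l\|_X=1,\qquad |f_l(y_l)|>\varepsilon,\qquad J_l(f_l)<1/l.$$

Pass to a subsequence with $y_l\to y$, and put $\tau=\pi(y)$.

Cover $X_\tau$ by countably many small product charts $\Delta\times B'$ on which $F$ is trivial. By Montel's theorem and a diagonal argument, a subsequence of the $f_l$ converges locally uniformly on every disc $\Delta$. The limits agree on overlaps, because the limit at $x$ is $\lim f_l(x^{(l)})$ for any points $x^{(l)}\in X_{\tau_l}$ tending to $x$.

We obtain a holomorphic section $f$ on $X_\tau$ with $|f(y)|\ge\varepsilon$, all of whose Taylor coefficients at all the $x_i(\tau)$ vanish. This contradicts the identity theorem. ∎

## 4. Proof of Theorem 2

Steps 1–4 treat $n=1$, using only part (a) of Theorem 1. Step 5 is the induction.

Decreasing $r_j,\rho_j$ slightly preserves $|q_j|<r_j\rho_j$, does not change $\mathcal C^q$, and enlarges $\Omega$. So we may assume that the closed discs are disjoint, miss $S$, and lie inside the domains of their coordinates.

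Fix $w$ and $k$. Choose $p$ such that $z^pY_i(u,z)w\in W[[z]]$ for all $i$ and all $u\in V^{\le k}$. Let $F=(\mathscr V^{\le k})^\vee(pS)$, whose sections may have poles of order at most $p$ along $S$. On each fibre,

$$f_m:=q^m f_{w\otimes P_m}$$

is a holomorphic section of $F$ away from the points $x_j',x_j''$. We must sum these sections.

The Taylor coefficients of $f_m$ at $x_i$, as a section of $F$, are the coefficients of $u\mapsto q^m\phi(Y_i(u,z)w\otimes P_m)$. Since $V^{\le k}$ is finite-dimensional, the hypothesis gives:

$$\sum_mJ_l(f_m)\ \text{ is locally bounded on }B,\ \text{ for every }l.\tag{6}$$

### Step 1. Matching frames

Fix $j$ and omit it from the notation in this step. On the glued annulus, the coordinate change from $\varpi$ to $\xi$ is

$$\alpha(t)=\frac q{\varpi+t}-\frac q\varpi=-\frac\xi\varpi\cdot\frac t{1+t/\varpi}.$$

Thus $\lambda_0=-\xi/\varpi$, $\lambda_1=-1/\varpi$, and the other $\lambda_n$ vanish. Since $\lambda^{L_0}L_1=\lambda^{-1}L_1\lambda^{L_0}$, the transition operator (4) is

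$$(-\xi/\varpi)^{L_0}e^{-L_1/\varpi}=\xi^{L_0}\gamma\,\varpi^{-L_0}.$$

So gluing identifies the frame $u\mapsto\xi^{L_0}\gamma u$ on the first punctured disc with the frame $u\mapsto\varpi^{L_0}u$ on the second.

We use these frames to regard sections of $F$ on the punctured discs as $(V^{\le k})^*$-valued functions. Fix a Hermitian norm on $(V^{\le k})^*$. By a partition of unity, choose a Hermitian metric on $F$, away from the $x_j',x_j''$, that equals this norm on the closed punctured discs.

### Step 2. One double series

This step is a dual form of the identity underlying formal sewing [TUY, DGT2, G1].

Fix a fibre, an index $j$, and the indices $m_i$ for $i\ne j$. Write $\xi,\varpi,r,\rho$ without the subscript $j$, and write $f_{[a]}$ for $f_m$ with $m_j=a$. Put

$$T_{ab}(u)=P_aY(\gamma u,1)P_b\in M_j(a)\otimes M_j(b)^*.$$

Acting on the first factor of $M_j\otimes M_j'$ is left composition. Acting on the second is right composition with the transpose. So (1) and (2) give

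$$
\begin{aligned}
\big(Y(\xi^{L_0}\gamma u,\xi)\otimes1\big)P_b&=\sum_{a\ge0}\xi^{a-b}\,T_{ab}(u),\\
\big(1\otimes Y(\varpi^{L_0}u,\varpi)\big)P_a&=\sum_{b\ge0}\varpi^{b-a}\,T_{ab}(u).
\end{aligned}
$$

Define $c_{ab}(u)$ by replacing the $j$-th factor $P_{m_j}$ with $T_{ab}(u)$ in $\phi(w\otimes P_m)\prod_{i\ne j}q_i^{m_i}$. With the convention $\xi\varpi=q_j$, the Laurent expansions in Theorem 1(a) become

$$
\begin{aligned}
f_{[b]}&=\sum_{a\ge0}c_{ab}\,\xi^a\varpi^b&&\text{on the first disc, }0<|\xi|\le r,\\
f_{[a]}&=\sum_{b\ge0}c_{ab}\,\xi^a\varpi^b&&\text{on the second disc, }0<|\varpi|\le\rho.
\end{aligned}\tag{7}
$$

The circles $|\xi|=r$ and $|\varpi|=\rho$ lie in $K$. If $a\ge b$, apply Cauchy's inequality to the first series, in which $c_{ab}\xi^a\varpi^b$ is the term of degree $a-b$ in $\xi$. If $a\le b$, apply it to the second. For every $0<\theta<1$ we get

$$|c_{ab}\,\xi^a\varpi^b|\le\theta^{|a-b|}\,\|f_{[\min(a,b)]}\|_K\qquad\text{when }\ \xi\varpi=q_j,\ \ |\xi|\le\theta r,\ \ |\varpi|\le\theta\rho.\tag{8}$$

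### Step 3. Convergence

Choose $\theta\in(0,1)$ with $|q_j|<\theta^2r_j\rho_j$ for all $j$. Let $X\supset K$ be the complement in $\mathcal C$ of the closed discs $|\xi_j|\le\theta r_j$ and $|\varpi_j|\le\theta\rho_j$.

Estimate (8) holds on the boundary circles of these discs. Sum it over $a\ge0$ and $b\le L$. Since $\min(a,b)\le L$ for these pairs,

$$\sum_{b\le L}\ \sup_{|\xi|=\theta r}|f_{[b]}|\le\frac2{1-\theta}\sum_{d\le L}\|f_{[d]}\|_K.$$

The same holds on $|\varpi|=\theta\rho$. By the maximum principle on the annuli that make up $X\setminus K$, the norm $\|f_m\|_X$ is at most $\|f_m\|_K$ plus the suprema of $|f_m|$ on these $2R$ circles. Summing over the box $I=\{0,\dots,L\}^R$ gives

$$\sum_{m\in I}\|f_m\|_X\le\kappa\sum_{m\in I}\|f_m\|_K,\qquad \kappa=1+\frac{4R}{1-\theta}.$$

Removing disjoint closed coordinate discs does not disconnect a connected surface. So $S$ meets every component of every fibre of $X$. Let $B_0\subset B$ be compact, and apply Lemma 3 with $A=K\cap\pi^{-1}(B_0)$ and $\varepsilon=1/(2\kappa)$. On every fibre over $B_0$,

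$$\sum_{m\in I}\|f_m\|_X\le\frac12\sum_{m\in I}\|f_m\|_X+\kappa l\sum_{m\in I}J_l(f_m),$$

where $l$ depends on neither $L$ nor the fibre. These sums are finite. Subtracting and letting $L\to\infty$, we obtain

$$\sum_m\|f_m\|_X\le2\kappa l\sum_mJ_l(f_m).\tag{9}$$

By (6), the right side is bounded over $B_0$. This proves the a.l.u. convergence in Theorem 2 for $n=1$.

### Step 4. Identifying the sum

Fix a fibre. By (9), $f=\sum_mf_m$ converges uniformly on its intersection with $X$.

Now use (8) with $\theta$ arbitrarily close to $1$, together with $\sum_m\|f_m\|_K<\infty$. The series $\sum_{a,b}c_{ab}\xi^a\varpi^b$, summed also over the indices $m_i$ with $i\ne j$, converges absolutely and locally uniformly on the whole neck

$$\{\xi\varpi=q_j,\ |\xi|<r,\ |\varpi|<\rho\}.$$

Sum it first over $a$, or first over $b$. By (7), $\sum_m f_m$ converges locally uniformly on both annuli that are glued, and takes equal values at identified points. The frames match by Step 1. Hence $f$ is a meromorphic section of $(\mathscr V^{\le k})^\vee$ on the sewn surface, holomorphic off $S$.

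By uniform convergence near $x_i$, its expansion there is

$$u\longmapsto\mathcal S_q\phi(Y_i(u,z)w).\tag{10}$$

Let $\sigma$ be a meromorphic section of $\mathscr V^{\le k}\otimes\omega$ on the sewn surface, with poles in $S$. The residue theorem gives

$$\mathcal S_q\phi(\sigma w)=\sum_i\operatorname{Res}_{x_i}\langle f,\sigma\rangle=0.$$

Since $w$ and $k$ are arbitrary, and $\mathcal S_q\phi(w)$ is holomorphic on $B$, the sewing $\mathcal S_q\phi$ is a block. By (10) and the uniqueness in Theorem 1(a), $f$ is its propagation. This proves (5) for $n=1$.

### Step 5. Induction

Pull the family back to $\Omega$ and add the diagonal section. By Theorem 1, $\wr\phi$ is a block on this family. The case $n=1$ says that $\wr\phi$ satisfies the hypothesis of Theorem 2 and that its sewing is $\wr\mathcal S_q\phi$. Applying the case $n-1$ to $\wr\phi$ gives a.l.u. convergence on $\Omega_n$, and

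$$\mathcal S_q\big(\wr^{n-1}(\wr\phi)\big)=\wr^{n-1}\big(\mathcal S_q(\wr\phi)\big)=\wr^n\mathcal S_q\phi.\qquad ∎$$

## 5. Proof of Theorem 1

This section does not use §4. Parts (a) and (b) concern a single surface $C$ and are classical. Part (a) is the usual strong residue argument. Part (b) uses two-point functions, in the spirit of [FB, Ch. 10]. Put $E=\mathscr V^{\le k}$.

### Proof of (a)

We use Serre duality in its Mittag-Leffler form. For a holomorphic vector bundle $Q$ on $C$, finitely many principal parts of sections of $Q^\vee$ come from a global meromorphic section if and only if their residues against every holomorphic section of $Q\otimes\omega$ sum to zero.

Take $Q=E(lS)$. The block condition then gives a section $f^{(l)}$ of $E^\vee$, holomorphic off $S$, with the required expansions modulo $z^l$.

The finite-dimensional spaces $H^0(C,E^\vee(-lS))$ decrease with $l$ and have zero intersection, by the identity theorem. So they vanish for large $l$. Then $f^{(l)}=f^{(l+1)}=\cdots$, and this is the required section.

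Uniqueness, linearity in $w$ and compatibility in $k$ follow from the identity theorem. The expansion condition says that $\operatorname{Res}_{x_i}\langle f_w,\sigma\rangle=\phi(\sigma w)$ for every meromorphic germ $\sigma$ of $E\otimes\omega$ at $x_i$. This does not depend on coordinates. ∎

### Proof of (b)

Fix $w$ and $k$. Let $g$ be a meromorphic function on $C$, holomorphic off $S$ and nonconstant on each component. Write $g_i$ for its expansion at $x_i$.

The factor $z-t$ divides $g_i(z)-g_i(t)$, and $Y_i$ commutes with $Y_j$ for $i\ne j$. So (3) gives, for $u,v\in V^{\le k}$,

$$
\begin{aligned}
h_{ij}(u,v)&:=(g_i(z)-g_j(t))^{2k}\,\phi\big(Y_i(u,z)Y_j(v,t)w\big)\\
&\phantom{:}=(g_i(z)-g_j(t))^{2k}\,\phi\big(Y_j(v,t)Y_i(u,z)w\big).
\end{aligned}\tag{11}
$$

It also shows that all these series lie in $(zt)^{-d}\mathbb C[[z,t]]$ for a single $d$.

Fix $j$, $v$ and a power of $t$. By the first line of (11), the corresponding coefficients are the expansions at the $x_i$ of one finite sum of sections $g^af_{w'}$. This sum lies in the finite-dimensional space $H=H^0(C,E^\vee(dS))$. By the second line, the same holds with the variables interchanged.

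A matrix whose columns and rows lie in a finite-dimensional space $H$ belongs to $H\otimes H$. Indeed, when the columns are expanded in a basis of $H$, each resulting row of coefficients is a finite linear combination of rows of the matrix. Thus the $h_{ij}$ are the expansions of a section $h(x,y)\in H\otimes H$ on $C\times C$.

For $y\notin S$ and $v$ in the fibre of $E$ at $y$, define a meromorphic section of $E^\vee$ by

$$G_v(x)=\frac{\langle h(x,y),v\rangle}{(g(x)-g(y))^{2k}}.$$

We claim that its expansions are

$$u\mapsto\wr\phi_y(v\otimes Y_i(u,z)w)\ \text{ at }x_i,\qquad u\mapsto\wr\phi_y(Y(u,s)v\otimes w)\ \text{ at }y.\tag{12}$$

Here $s=\mu-\mu(y)$ for a coordinate $\mu$ near $y$. As in (a), both assertions are independent of $\mu$.

Multiply by $(g(x)-g(y))^{2k}$. In any coordinate patch off $S$, each assertion becomes, coefficient by coefficient, an equality of holomorphic functions of $y$. By the identity theorem, it suffices to compare their Laurent expansions at each $y=x_j$, using the coordinate $t$ there.

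For the first assertion, this comparison is the second line of (11). For the second assertion, it is

$$h_{jj}(u,v)\big|_{z=t+s}=(g_j(t+s)-g_j(t))^{2k}\,\phi\big(Y_j(Y(u,s)v,t)w\big),$$

which follows from (3). This proves (12).

The expansions at the $x_i$ show that $G_v$ does not depend on $g$. By Riemann–Roch, $g$ can be chosen to separate $y$ from any other given point of $C\setminus S$. So $G_v$ has poles only in $S\cup\{y\}$.

Let $\sigma$ be a meromorphic section of $E\otimes\omega$ with poles in $S\cup\{y\}$. By (12), the residue theorem for $\langle G_v,\sigma\rangle$ says that $\wr\phi_y(\sigma(v\otimes w))=0$. Since $k$ is arbitrary, $\wr\phi_y$ is a block. ∎

### Proof of (c)

Choose $p$ as in §4. Then $f=f_w$ is a section of $F=E^\vee(pS)$ that is holomorphic on every fibre. Its Taylor coefficients along $S$ are holomorphic on $B$.

Give $F$ any Hermitian metric. Apply Lemma 3 with $X=\mathcal C$, $A=\pi^{-1}(B_0)$ for a compact $B_0\subset B$, and $\varepsilon=1/2$. On the fibres over $B_0$ it gives $\sup|f|\le2lJ_l(f)$. Hence $f$ is locally bounded on $\mathcal C$.

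Consider a product chart $\Delta\times B'$ on which $F$ is trivial and $f$ is bounded. Suppose the Taylor coefficients of $f$ at the centre of the disc $\Delta$ are holomorphic on $B'$. By Cauchy's inequality the Taylor series converges locally uniformly on the chart, so $f$ is jointly holomorphic there.

Let $O$ be the open set on which $f$ is jointly holomorphic. The preceding observation shows that $S\subset O$. It also shows that $O$ meets each fibre in a closed set. Indeed, if $y$ is a limit of points of $O$ in its fibre, take a disc $\Delta$ containing $y$ and centred at one of those points, and shrink $B'$. Since $S$ meets every component of every fibre, $O=\mathcal C$. ∎
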